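\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathrm{MCG}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\title{Matrix units for TQFT representations of mapping class groups with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuperberg and Ming proved that the $SU(2)$-TQFT representations of mapping class groups of surfaces with colored boundary are irreducible at odd prime level. We prove this by drawing, for any two basis vectors, a skein that acts as the corresponding matrix unit. The verification is one local identity, applied once to each edge of a graph. We also give a short proof of their Zariski denseness theorem in genus zero, and extend it from transcendental parameters to all parameters that are not roots of unity.
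\end{abstract}

\section{Introduction}

Fix an integer $p\ge 3$ and a primitive $4p$-th root of unity $A$. Let $\Sigma_{g,b}$ be the surface of genus $g$ with $b\ge 0$ boundary components, and color these by $\vec c\in\{0,\dots,p-2\}^b$. The $SU(2)$-TQFT provides a finite-dimensional projective representation $V_{g,b;\vec c}$ of the mapping class group $\M(\Sigma_{g,b})$. The coloring $\vec c$ is called admissible if this space is nonzero. We consider two questions about the representation: whether it is irreducible, and what the closure of its image is.

Roberts \cite{R} proved irreducibility for closed surfaces when $p$ is an odd prime. He observed that a Dehn twist then has distinct eigenvalues on distinct colors, and he used the empty skein as a cyclic vector. When the boundary has nonzero colors there is no empty skein. Gilmer and Masbaum \cite{GM} treated one boundary component in the $SO(3)$ theory, and Koberda and Santharoubane \cite{KS} treated every level when some boundary component has color $1$. Kuperberg and Ming \cite{KM} obtained all colorings at prime level by induction on $(g,b)$. Their base cases use a $6j$-symbol and the Hopf pairing of the one-holed torus.

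A shorter route is known. By \cite[Proposition 3.2]{KS}, links in $\Sigma_{g,b}\times I$ span all endomorphisms of $V_{g,b;\vec c}$, and this can be combined with Roberts' observation. Godfard \cite[Appendix A]{God} carries this out for $SO(3)$; see also \cite[Section 3]{DGS}. The work then lies in the proposition. Its proof passes to the closed surface $\partial(\Sigma_{g,b}\times I)$ and maps links onto the TQFT space of that surface. It identifies a joint eigenspace there with the endomorphism algebra, and a computation with the Hermitian form matches this identification with the action of links. For closed surfaces, Bonahon and Wong \cite{BW} proved that links act irreducibly by an induction with $6j$-symbols.

On the closure problem, Freedman, Larsen and Wang \cite{FLW} proved denseness for Jones representations of braid groups, and Kuperberg \cite{Ku} studied their Zariski closure for general parameters. Denseness for $SO(3)$ at prime level is due to Larsen and Wang \cite{LW} for closed surfaces, and to Detcherry, Godfard and Santharoubane \cite{DGS} for colored surfaces of genus at least $3$.

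Our first aim is a direct proof of the irreducibility theorem of \cite{KM}.

\begin{theorem}\label{irr}
Let $p$ be an odd prime. For all $g,b\ge0$ and every admissible $\vec c$, the Dehn twists generate the algebra $\End(V_{g,b;\vec c})$. In particular, $V_{g,b;\vec c}$ is an irreducible representation of $\M(\Sigma_{g,b})$.
\end{theorem}

We keep Roberts' observation, and we replace everything else by one picture. A basis vector is a colored graph. Place two more copies of the graph above it and join them along their legs. Small loops then cancel the original graph against the first copy, leaving the second. This gives every matrix unit explicitly, and so reproves the proposition of Koberda and Santharoubane. It needs no induction, $6j$-symbol, Hermitian form or second surface. The cancellation is the standard encircling identity of skein theory (see \cite{L}), used much as in the teleportation of anyons by measurement \cite{BFN}.

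In genus zero the representations also exist when $A$ is not a root of unity. The same picture applies, and it leads to a short proof of the second theorem of \cite{KM}, which is stated there for transcendental $A$. Here $\widetilde{PB_n}$ is a central extension of the pure braid group that acts with determinant $1$.

\begin{theorem}\label{dense}
Suppose that $A\in\C^*$ is not a root of unity and that $\vec c$ is admissible. Then $\widetilde{PB_n}$ has Zariski dense image in $SL(V_{0,n;\vec c})$.
\end{theorem}

For this theorem we take three ideas from \cite{KM}: fusing the two smallest colors, applying Goursat's lemma, and noting that the smallest gap in the spectrum of a twist occurs only once. The last is used there for the four-holed sphere. We use it at every step of the induction, so that only two summands have to be compared, and their dimensions are enough to do so.

Section 2 lists the standard facts that we use. Sections 3 to 5 prove Theorem \ref{irr}. Section 6 contains a lemma on Lie algebras, and Section 7 proves Theorem \ref{dense}.

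\section{Background}

Everything in this section is standard; see \cite{BHMV}, \cite{MV} and \cite[Chapters 13 and 14]{L}. We treat two cases together. In the \emph{root of unity case}, $A$ is a primitive $4p$-th root of unity for some integer $p\ge3$, and the colors are $0,\dots,p-2$. In the \emph{generic case}, $A$ is not a root of unity, $g=0$, and the colors are all nonnegative integers.

\subsection{The space $V_{g,b;\vec c}$}

Let $\Gamma$ be the banded uni-trivalent graph dual to a pants decomposition of $\Sigma=\Sigma_{g,b}$. It has $b$ edges with a free end, which we call \emph{legs}. Let $F$ be the oriented surface obtained by widening its bands. Then $H=F\times[-1,3]$ is a handlebody, $\Gamma$ lies in it at height $0$, and the legs end on $\partial H$. The complement in $H$ of a thin open neighborhood of $\Gamma$ is $\Sigma\times I$.

A triple of colors $(i,j,k)$ is \emph{admissible} if $i+j+k$ is even and $|i-j|\le k\le i+j$; in the root of unity case we also require $i+j+k\le 2p-4$. A \emph{coloring} $x$ of $\Gamma$ assigns a color $x(e)$ to each edge $e$, so that the legs have colors $\vec c$ and the triple at each trivalent vertex is admissible. Inserting Jones--Wenzl idempotents gives a skein $\Gamma_x$ in $H$. The space $V=V_{g,b;\vec c}$ is a quotient of the Kauffman bracket skein module of $H$ relative to the colored endpoints, and the following facts hold in it.

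\begin{enumerate}
\item[(F1)] The vectors $\Gamma_x$ form a basis of $V$.
\item[(F2)] The unknot colored $i$ has value $\Delta_i\ne0$. The planar theta graph with admissible colors has value $\theta(i,j,k)\neq0$, and $\theta(i,i,0)=\Delta_i$.
\item[(F3)] Two parallel strands colored $i$ and $j$ are equal to the sum, over all $k$ with $(i,j,k)$ admissible, of $\Delta_k/\theta(i,j,k)$ times the graph in which they merge into one strand colored $k$ and then separate. A small loop around a strand colored $k$ multiplies it by
$$\lambda_k=-A^{2k+2}-A^{-2k-2}.$$
\end{enumerate}

\subsection{Mapping class group}

A framed link $L$ in $H\setminus\Gamma$, or equivalently in $\Sigma\times I$, acts on $V$ by
$$Z(L)\,\Gamma_x=L\cup\Gamma_x .$$
The map $Z$ respects the Kauffman relations and takes stacking of links to composition. The group $\M(\Sigma)$ is generated by Dehn twists, and we write $D_\gamma$ for the operator of the twist along $\gamma$.

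\begin{enumerate}
\item[(F4)] For each simple closed curve $\gamma$ on $\Sigma$ there is a decomposition $V=\bigoplus_i V_i(\gamma)$, indexed by colors, such that $Z(\gamma)$ acts on $V_i(\gamma)$ by $\lambda_i$ and $D_\gamma$, suitably normalized, acts on it by
$$\mu_i=(-1)^iA^{i(i+2)}=(-A)^{i(i+2)}.$$
\end{enumerate}

If $\gamma$ is dual to an edge $e$, then $V_i(\gamma)$ is spanned by the $\Gamma_x$ with $x(e)=i$. Every essential curve is of this form for some pants decomposition.

\subsection{Notations and conventions}

A boundary component colored $0$ affects neither $V$ nor the image of the mapping class group. We add such components if necessary, so that $\Sigma$ has a pants decomposition. Our skein relation has coefficients $A$ and $A^{-1}$. The convention with $-A$ in place of $A$ gives the same theorems, since their hypotheses are unchanged by this substitution.

\section{A criterion for irreducibility}

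The following is the argument of Roberts \cite{R}.

\begin{lemma}\label{twist}
If the numbers $\mu_i$ are distinct, then every $Z(L)$ lies in the algebra generated by the Dehn twists.
\end{lemma}

\begin{proof}
Choose a polynomial $P$ with $P(\mu_i)=\lambda_i$ for the finitely many $i$ with $V_i(\gamma)\ne0$. By (F4), $Z(\gamma)=P(D_\gamma)$. Resolving crossings writes any link in $\Sigma\times I$ as a linear combination of unions of disjoint simple closed curves on $\Sigma$. Such a union acts by the product of the operators $Z(\gamma)$ of its components.
\end{proof}

So irreducibility follows once the $\mu_i$ are distinct and the operators $Z(L)$ span $\End(V)$.

\section{The matrix units}

We first recall how to cut a pair of strands. Put $N=p-2$ in the root of unity case and $N=2(c_1+\dots+c_b)$ in the generic case. Then $N$ bounds the color $k$ in (F3) whenever $i$ and $j$ occur in colorings of $\Gamma$. For $1\le k\le N$ we have
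$$\lambda_0-\lambda_k=(A^k-A^{-k})(A^{k+2}-A^{-k-2})\ne0,$$
so there is a polynomial $\omega$ with $\omega(\lambda_0)=1$ and $\omega(\lambda_k)=0$ for $1\le k\le N$. An \emph{$\omega$-loop} is this polynomial evaluated on a small loop, with powers read as parallel copies. If an $\omega$-loop encircles the two strands in (F3), only the term $k=0$ survives. That term is present only when $i=j$, and so
\begin{equation}\label{cut}
\begin{tikzpicture}[line width=1pt, baseline=1.5ex, scale=0.7]
\draw[red] (1.5,1.4) arc (90:270:0.3 and 0.9);
\draw[white, line width=4pt] (0.9,0)--(1.45,0) (0.9,1)--(1.45,1);
\draw (0,0) node[left]{$j$}--(3,0);
\draw (0,1) node[left]{$i$}--(3,1);
\draw[white, line width=4pt] (1.5,-0.4) arc (-90:90:0.3 and 0.9);
\draw[red] (1.5,-0.4) node[below]{$\omega$} arc (-90:90:0.3 and 0.9);
\end{tikzpicture}
\quad=\quad\frac{\delta_{ij}}{\Delta_i}\quad
\begin{tikzpicture}[line width=1pt, baseline=1.5ex, scale=0.7]
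\draw (0,0)--(0.7,0) arc (-90:90:0.5)--(0,1) node[left]{$i$};
\draw (3,0)--(2.3,0) arc (270:90:0.5)--(3,1) node[right]{$i$};
\end{tikzpicture}.
\end{equation}

\begin{lemma}\label{unit}
For any colorings $x,y$ of $\Gamma$ there are a linear combination $L_{y,x}$ of framed links in $H\setminus\Gamma$ and a number $\kappa_x\neq0$ such that
$$Z(L_{y,x})\,\Gamma_z=\delta_{xz}\,\kappa_x\,\Gamma_y\qquad\text{for every coloring }z.$$
\end{lemma}

\begin{proof}
In $H=F\times[-1,3]$, place a copy of $\Gamma_x$ at height $1$ and a copy of $\Gamma_y$ at height $2$. Shorten their legs slightly, and join each leg of the first copy to the leg above it by a vertical band. The colors match, since both are given by $\vec c$. Next, at the middle of every edge of $\Gamma$, legs included, add an $\omega$-loop that encircles the strands at heights $0$ and $1$ but not the strand at height $2$. The resulting skein $L_{y,x}$ has no endpoints and is disjoint from $\Gamma$. Expanding its idempotents makes it a linear combination of framed links in $H\setminus\Gamma$.

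Now put $\Gamma_z$ at height $0$ and apply \eqref{cut} to every $\omega$-loop. Seen from the side, the effect along a leg $e$ is as follows. All bands are perpendicular to the page, and the trivalent vertex is off to the left.
$$
\begin{tikzpicture}[line width=1pt, baseline=4ex, scale=0.7]
\draw[gray] (4.2,-0.6)--(4.2,2.4) node[above]{$\partial H$};
\draw[red] (1.5,1.4) arc (90:270:0.3 and 0.9);
\draw[white, line width=4pt] (0.9,0)--(1.45,0) (0.9,1)--(1.45,1);
\draw (0,0) node[left]{$\Gamma_z$}--(4.2,0);
\draw (0,1) node[left]{$\Gamma_x$}--(3,1) arc (-90:90:0.5)--(0,2) node[left]{$\Gamma_y$};
\draw[white, line width=4pt] (1.5,-0.4) arc (-90:90:0.3 and 0.9);
\draw[red] (1.5,-0.4) node[below]{$\omega$} arc (-90:90:0.3 and 0.9);
\end{tikzpicture}
\quad=\quad\frac{1}{\Delta_{x(e)}}\quad
\begin{tikzpicture}[line width=1pt, baseline=4ex, scale=0.7]
\draw[gray] (4.2,-0.6)--(4.2,2.4) node[above]{$\partial H$};
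\draw (0,0) node[left]{$\Gamma_z$}--(0.7,0) arc (-90:90:0.5)--(0,1) node[left]{$\Gamma_x$};
\draw (4.2,0)--(2.3,0) arc (270:90:0.5)--(3,1) arc (-90:90:0.5)--(0,2) node[left]{$\Gamma_y$};
\end{tikzpicture}
$$
Along an internal edge, the two lower strands are cut as in \eqref{cut} and the top strand is untouched.

If $z\ne x$, some edge contributes the factor $0$. Suppose that $z=x$. At each trivalent vertex $v$, the two tripods at heights $0$ and $1$ are now joined along their three ends. They form a planar theta graph, drawn on the boundary of the ball between them, and this ball meets nothing else. We erase the graph and multiply by its value $\theta_v(x)$. What remains is the copy of $\Gamma_y$, with each leg joined to its endpoint on $\partial H$ by a zigzag. Straightening the zigzags and lowering the graph to height $0$ gives $\Gamma_y$. This proves the formula, with
$$\kappa_x=\prod_v\theta_v(x)\Big/\prod_e\Delta_{x(e)},$$
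which is nonzero by (F2).
\end{proof}

By (F1), the operators $\kappa_x^{-1}Z(L_{y,x})$ are all the matrix units of $\End(V)$. Together with Lemma \ref{twist}, this gives the following.

\begin{corollary}\label{all}
If the numbers $\mu_i$ are distinct, then the Dehn twists generate the algebra $\End(V)$.
\end{corollary}

\section{Proof of Theorem \ref{irr}}

\begin{proof}
By Corollary \ref{all}, it is enough to check that $\mu_0,\dots,\mu_{p-2}$ are distinct. The number $-A$ has order $4p$, so $\mu_i=\mu_j$ means that $4p$ divides $(i-j)(i+j+2)$. The two factors have the same parity, hence both are even. Since $p$ is an odd prime, one of them is divisible by $2p$. But $0<i+j+2<2p$ and $|i-j|<2p$, so $i=j$.
\end{proof}

\section{A tool for denseness}

For $w\in V$ and $\varphi\in V^*$, we write $w\otimes\varphi$ for the operator $v\mapsto\varphi(v)w$. Functionals and operators on a direct summand are extended by zero on the other summands.

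\begin{lemma}\label{gap}
Let $\g\subset\gl(V)$ be a complex Lie algebra that acts irreducibly on $V$. Let $h\in\g$ be diagonalizable, with real eigenvalues $h_0<\dots<h_r$, where $r\ge1$, and eigenspaces $W_0,\dots,W_r$. Suppose that:
\begin{enumerate}
\item the gap $\delta=h_1-h_0$ is smaller than $h_{k+1}-h_k$ for all $1\le k<r$;
\item $\Hom(W_0,W_1)$ is irreducible under the centralizer of $h$ in $\g$.
\end{enumerate}
Then $\g\supset\Sl(V)$.
\end{lemma}

\begin{proof}
Grade $\g=\bigoplus_d\g_d$ by the eigenvalues of $\operatorname{ad}h$, and put $\g_+=\bigoplus_{d>0}\g_d$. Elements of degree at most $0$ preserve $W_0$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, $V=U(\g_+)W_0$. Hence
\begin{equation}\label{pbw}
W':=W_1\oplus\dots\oplus W_r=U(\g_+)\,\g_+W_0 .
\end{equation}
By the first hypothesis, $\delta$ is the least positive degree in $\gl(V)$, and the part of $\gl(V)$ of this degree is $\Hom(W_0,W_1)$. So \eqref{pbw} forces $\g_\delta\ne0$, and the second hypothesis gives $\g_\delta=\Hom(W_0,W_1)$. The transpose of $\g$ in $\gl(V^*)$ satisfies the same hypotheses, so $\g$ also contains $\Hom(W_1,W_0)$.

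Fix $\varphi\in W_0^*$, and let $M=\{w\in W' : w\otimes\varphi\in\g\}$. This subspace contains $W_1$. It is stable under $\g_+$, because $[X,w\otimes\varphi]=Xw\otimes\varphi$ for $X\in\g_+$. We claim that it contains $Xv$ for all $v\in W_0$ and $X\in\g_d$ with $d>0$. If $d=\delta$, then $Xv\in W_1$. If $d>\delta$, choose $u\in W_1$ and $\psi\in W_1^*$ with $\psi(u)=1$. Then $\psi\circ X=0$ and $\varphi(Xv)=0$, so $\g$ contains
$$\big[[X,v\otimes\psi],u\otimes\varphi\big]=[Xv\otimes\psi,u\otimes\varphi]=Xv\otimes\varphi .$$
This proves the claim, and \eqref{pbw} now gives $M=W'$. Thus $\g$ contains $\Hom(W_0,W')$ and, by transposition, $\Hom(W',W_0)$. These two off-diagonal blocks generate $\Sl(V)$.
\end{proof}

\section{Proof of Theorem \ref{dense}}

We are now in the generic case. The admissibility rule is the Clebsch--Gordan rule, so $\dim V_{0,n;\vec c}$ is the dimension of the space of invariants in a tensor product of irreducible $\Sl_2$-modules. It is nonzero exactly when $\sum c_k$ is even and each $c_k$ is at most the sum of the others. It is $1$ if one of these \emph{polygon inequalities} is an equality.

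Let $n\ge4$ and $V=V_{0,n;\vec c}\ne0$, and number the boundary components so that $c_1\le\dots\le c_n$. Let $\alpha$ be a curve that encloses the first two of them, and put $V_i=V_i(\alpha)$. If $(c_1,c_2,i)$ is admissible, then
\begin{equation}\label{branch}
V_i\cong V_{0,n-1;\,i,c_3,\dots,c_n},
\end{equation}
compatibly with the twists along curves on the other side of $\alpha$. Otherwise $V_i=0$. The polygon inequalities confine $i$ to an interval, so the nonzero summands are $V_a,V_{a+2},\dots,V_{a+2r}$ for some $a,r\ge0$.

\begin{lemma}\label{dim}
If $r\ge1$, then $\dim V_a=1$ or $\dim V_a<\dim V_{a+2}$.
\end{lemma}

\begin{proof}
If $n=4$, then $\dim V_a=1$. If $a>c_2-c_1$, then $(c_1,c_2,a-2)$ is admissible, so $(a-2,c_3,\dots,c_n)$ must violate a polygon inequality. By parity, that inequality is an equality for $(a,c_3,\dots,c_n)$, and again $\dim V_a=1$.

There remains the case $n\ge5$ and $a=c_2-c_1$. Since $r\ge1$, we have $c_1\ge1$, and so $a<c_3$. Put $d_j=\dim V_{0,n-2;\,j,c_4,\dots,c_n}$. With $j$ running in steps of $2$,
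$$\dim V_a=\sum_{j=c_3-a}^{c_3+a}d_j,\qquad \dim V_{a+2}=\sum_{j=|c_3-a-2|}^{c_3+a+2}d_j .$$
The second sum contains the first, because $c_3-a\ge1$. It is enough to show that $d_j>0$ for $j=c_3+a+2$. We have $c_3+a<2c_3\le c_4+c_5$, so by parity $j\le c_4+\dots+c_n$. The other polygon inequalities for $(j,c_4,\dots,c_n)$ follow from those for $(a,c_3,\dots,c_n)$, since $j>a+c_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
For each simple closed curve $\gamma$, let $h_\gamma$ act on $V_i(\gamma)$ by $i(i+2)$, so that $D_\gamma=(-A)^{h_\gamma}$. Let $\g$ be the Lie algebra generated by all the $h_\gamma$. The numbers $\mu_i$ are distinct and $D_\gamma$ is a polynomial in $h_\gamma$, so $\g$ acts irreducibly by Corollary \ref{all}. We show by induction on $n$ that $\g\supset\Sl(V)$. For $n\le3$ we have $\dim V\le1$, and there is nothing to prove.

Let $n\ge4$. Let $\kk\subset\g$ be generated by the $h_\gamma$ with $\gamma$ on the side of $\alpha$ that contains the last $n-2$ boundary components. It commutes with $h_\alpha$. By \eqref{branch} and induction, its image in each $\gl(V_i)$ contains $\Sl(V_i)$. This settles the case $r=0$.

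Suppose that $r\ge1$. The derived algebra $[\kk,\kk]$ maps onto each of $\Sl(V_a)$ and $\Sl(V_{a+2})$. By Lemma \ref{dim}, either the first of these is zero, or they are non-isomorphic simple Lie algebras. By Goursat's lemma, $[\kk,\kk]$ maps onto their direct sum. Hence $\Hom(V_a,V_{a+2})$ is irreducible under $\kk$. The gaps between consecutive eigenvalues of $h_\alpha$ are
$$(i+2)(i+4)-i(i+2)=4i+8,$$
and these increase strictly with $i$. Lemma \ref{gap} with $h=h_\alpha$ completes the induction.

Finally, let $G\subset GL(V)$ be the Zariski closure of the group generated by the $D_\gamma$. The powers of $-A$ are Zariski dense in $\C^*$, so $G$ contains $t^{h_\gamma}$ for all $t\in\C^*$. Its Lie algebra therefore contains $\g$, and $G\supset SL(V)$. Twists along boundary components are scalars, so $G$ and the closure of the image of $\widetilde{PB_n}$ have the same image in $PSL(V)$. That closure is thus a subgroup of full dimension in the connected group $SL(V)$, and so equals it.
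\end{proof}

\end{document}
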